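\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Steady Flows with Cavitation and Shocks]
{Steady Potential Flows with Cavitation and Shocks past Arbitrary Bodies in Any Dimension, and Their Incompressible Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

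\begin{abstract}
We solve the problem of steady irrotational flow past an arbitrary smooth body in $\R^n$, $n\ge2$, for a polytropic fluid whose pressure is cut off at a vapor pressure above the sonic pressure. The equations change type, and no smallness, convexity or symmetry is assumed. For every subsonic stream above the vapor pressure there is an entropy solution with a bounded cavity. For every supersonic (cavitated) stream there is an entropy solution with a detached shock. The estimates are uniform in the adiabatic exponent and in the Mach number. They yield the incompressible limit of these flows, in a regime where the limiting velocity is no longer divergence free. Compactness comes from an approximation in which the expansion rate satisfies a one-sided bound of Ole\u{\i}nik type in every dimension. The conditions at infinity come from a rigidity theorem: a point obstacle cannot sustain a cavity.
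\end{abstract}
\maketitle

\section{Introduction}

The steady irrotational motion of a barotropic fluid in $\R^n$, $n\ge 2$, is governed by
\begin{equation}\label{pot}
\dv(\rho u)=0,\qquad u=\nabla\vp,\qquad \tfrac12|u|^2+h(\rho)=\text{const},
\end{equation}
where $\rho$ is the density, $u$ the velocity, $p(\rho)$ the pressure, and $h(\rho)=\int_1^\rho p'(t)t^{-1}\,{\rm d}t$. We write $q=|u|$ and $x=(x_1,x')$. We take the polytropic law cut off at a vapor pressure $p_v>0$:
\begin{equation}\label{law}
p(\rho)=p_v\max\{\rho,1\}^\gamma,\qquad \gamma\ge1 .
\end{equation}
This is the cut-off model of cavitation; see \cite{LKX}. The fluid is liquid for $\rho\ge1$, and is a mixture at constant pressure for $\rho<1$.

Choose the unit of speed so that the constant in \eqref{pot} is $\frac12$. Then \eqref{pot}--\eqref{law} become
\begin{equation}\label{sys}
\begin{cases}
\dv(\rho u)=0,\qquad u=\nabla\vp,\qquad q\le1,\\
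\rho=\varrho(q)\ \text{ where } q<1,\qquad 0\le\rho\le1\ \text{ where } q=1,
\end{cases}
\end{equation}
with
\begin{equation}\label{varrho}
\varrho(q)=\Big(1+\frac{\gamma-1}{2}\,s\,(1-q^2)\Big)^{\frac1{\gamma-1}},\qquad
s=\frac1{\gamma p_v},\qquad p-p_v=\int_q^1\varrho(t)\,t\,{\rm d}t .
\end{equation}
The number $\sqrt s$ is the Mach number of the liquid at the onset of cavitation. We assume that $s<1$, which says that $p_v$ exceeds the sonic pressure. System \eqref{sys} is then elliptic where $q<1$. Where $\rho<1$ the sound speed is zero, so the flow is supersonic and the system is degenerate hyperbolic.

If $\gamma\to\infty$, or if $s\to0$, then $\varrho\to1$, and \eqref{sys} formally tends to
\begin{equation}\label{inc}
\begin{cases}
\dv(\bar\rho\bar u)=0,\qquad \bar u=\nabla\bar\vp,\qquad \frac12|\bar u|^2+\bar p=\frac12,\\
\bar p\ge0,\qquad 0\le\bar\rho\le1,\qquad (1-\bar\rho)\,\bar p=0 .
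\end{cases}
\end{equation}
The same system is the formal limit, as $\gamma\to\infty$, of the classical transonic equation with $p=\rho^\gamma$; see Remark \ref{poly}. It is the steady irrotational counterpart of the constrained models of Lions--Masmoudi \cite{LM} and Bouchut--Brenier--Cortes--Ripoll \cite{BBCR}. For a related one-dimensional inviscid limit, see Bianchini--Perrin \cite{BP}.

Subsonic flows past a body were constructed by Bers \cite{Bers}, Finn--Gilbarg \cite{FG} and Dong--Ou \cite{DO}, among others. Compensated compactness extends this theory up to the sonic speed \cite{CDSW,HWW,CHW}. Chen--Huang--Wang--Xiang \cite{CHWX} used the same method to justify the limit $\gamma\to\infty$ for steady Euler flows; see also \cite{CHWX2}. Their framework assumes a bounded Mach number and excludes an exponentially small pressure. In the homentropic case this forces $\rho\to1$. It therefore stops where the pressure of the incompressible flow would become negative, which is where the second line of \eqref{inc} starts to matter.

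Much less is known once the equations change type. In the plane, Morawetz \cite{M1,M2} and Chen--Slemrod--Wang \cite{CSW} proved convergence of viscous approximations under a priori assumptions on them. Chen--Giron--Schulz \cite{CGS} obtained an unconditional result for $\gamma=3$, for plane flows that are everywhere supersonic, with an inequality in place of the slip condition. These arguments use the large family of entropies available for two independent variables. Feistauer--Ne\v cas \cite{FN} observed that a bound $\Delta\vp\le C$ gives compactness without such entropies, but there the bound is imposed rather than derived. In higher dimensions, irrotational flows with shocks have been constructed near special solutions, as in Chen--Feldman \cite{CF}. We know of no published existence theorem for entropy solutions of \eqref{pot} with shocks past a general three-dimensional body.

We prove such a theorem for \eqref{sys} and \eqref{inc}. For every smooth bounded body, in every dimension $n\ge2$, and with the exact slip condition, the following hold.
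\begin{itemize}
\item[(a)] For every liquid stream of speed $U<1$ there is an entropy solution. Its cavity is bounded and its velocity tends to that of the stream (Theorem \ref{sub}).
\item[(b)] For every supersonic stream, with $q=1$ and density $\rho_\infty\in(0,1)$, there is an entropy solution. It coincides with the stream far upstream, and its velocity is discontinuous at a point strictly ahead of the body (Theorem \ref{super}).
\item[(c)] As $\gamma\to\infty$ or $s\to0$, a subsequence of these flows converges to a solution of the same problem for \eqref{inc}, strongly in velocity and pressure (Theorems \ref{sublim} and \ref{superlim}).
\end{itemize}

The proof has three ingredients. First, we relax the Bernoulli law by letting the liquid expand at a rate proportional to $(q-1)_+$ and letting the vapor condense where $q<1$. Such rate laws are familiar from computations of cavitating flow \cite{Kunz}. The point of our choice is that the expansion rate does not involve the density. It then satisfies a closed Riccati inequality, which gives the Feistauer--Ne\v cas bound with a universal constant. The calculation is of the kind used by Ole\u{\i}nik \cite{Ol} for scalar laws and by Evans \cite{Evans} for gradient constraints. Second, the same inequality shows that vapor occurs only on straight rays issuing from the body or from infinity. Third, there is no coercive energy that could control the far field. We argue by rescaling instead, and prove that a fan of such rays cannot issue from a single point.

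We note the limits of these results. The cut-off is essential to the argument, so Morawetz's problem for the uncut law with finite $\gamma$ is not solved here. As always for \eqref{pot}, a discontinuity conserves mass, tangential velocity and the Bernoulli constant, but not normal momentum. This applies also to a front that borders on vacuum. We do not prove uniqueness, and we do not treat the borderline stream $q=\rho=1$.

Section 2 contains the compactness framework, and \S3 the approximate solutions. The rigidity theorem is proved in \S4. Subsonic streams are treated in \S5, and supersonic streams in \S6.

\section{Compactness Framework for Approximate Cavitating Flows}

Fix $s_0\in(0,1)$ and let $(\gamma,s)$ range over the compact set
$$\Lambda=[1,\infty]\times[0,s_0].$$
We put $\varrho=e^{s(1-q^2)/2}$ for $\gamma=1$, and $\varrho\equiv1$ for $\gamma=\infty$. Thus \eqref{inc} is a special case of \eqref{sys}. The function $\varrho$ is jointly continuous on $\Lambda\times[0,1]$, and $1\le\varrho<2$.

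The mass flux $f(q)=\varrho(q)q$ satisfies $f(1)=1$ and $1-s_0\le f'<2$ on $[0,1]$. Let $\nu=(1-s_0)/2$. Extend $f$ smoothly to $[0,\infty)$ so that $\nu\le f'\le2$, and $f(q)=q$ for $q\ge2$. Set
\begin{equation}\label{A}
A(u)=f(|u|)\frac{u}{|u|},\qquad a(u)=\nabla_uA(u),\qquad\text{so that}\quad \nu I\le a\le 2I .
\end{equation}
In terms of the vapor fraction $\theta=(1-\rho)_+$, we have $\rho u=(1-\theta)A(u)$, and \eqref{sys} reads
\begin{equation}\label{sys2}
\dv A(u)=\dv(\theta u),\quad u=\nabla\vp,\quad q\le1,\quad 0\le\theta\le1,\quad \theta(1-q)=0 .
\end{equation}

A weak solution of $\dv A(\nabla\psi)=0$ is called \emph{$A$-harmonic}. It is smooth, and its first derivatives solve $\dv(a\nabla v)=0$. We use the linear elliptic theory of \cite{GT} freely. We also use the following result of Lieberman \cite{Lieb}. A bounded weak solution of $\dv A(\nabla\psi)=k\in L^\infty$, with smooth Dirichlet or conormal data on a smooth boundary portion, is locally $C^{1,\beta}$ up to that portion. The exponent and the estimate depend on $A$ only through the constants in \eqref{A}.

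\begin{definition}
Let $\cD\subsetneq\R^n$ be a domain and $C_0=32n/\nu$. A distributional solution $(\rho,\vp)$ of \eqref{sys} in $\cD$ is an \emph{entropy solution} if it satisfies the following two conditions.

\smallskip
(E.1) $\dv A(u)\le C_0/\dist(x,\partial\cD)$ in the sense of distributions.

\smallskip
(E.2) If $V\Subset\cD$ is open, $\Phi$ is $1$-Lipschitz on $\R^n$, and $\Phi\le\vp$ on $\partial V$, then $\theta=0$ a.e.\ in $V\cap\{\vp<\Phi\}$.

\smallskip\noindent
The \emph{cavity} $\cV$ is the essential support of $\theta$ in $\cD$.
\end{definition}

\begin{remark}
Since $\dv A(u)=\dv(\theta u)$, condition (E.1) implies the usual entropy condition that the density increases across a shock. Condition (E.2) says that no cavity starts inside the fluid; see Lemma \ref{ray}. In the open set $\cD\setminus\cV$ the potential is $A$-harmonic, so the flow there is a smooth solution of the steady Euler equations.
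\end{remark}

Let $(\gamma_j,s_j)\to(\gamma,s)$ in $\Lambda$, with corresponding fluxes $A_j$ and $A$. Consider functions $(\theta_j,\vp_j)$ on $\cD$, with $q_j=|\nabla\vp_j|$, such that:

\smallskip
(A.1) $\vp_j$ is bounded in $W^{1,\infty}_{loc}$, $0\le\theta_j\le1$, and $(q_j-1)_++\theta_j(1-q_j)_+\to0$ in $L^1_{loc}$;

\smallskip
(A.2) $\dv\big((1-\theta_j)A_j(\nabla\vp_j)\big)\to0$ in the sense of distributions;

\smallskip
(A.3) $\mu_j:=\dv A_j(\nabla\vp_j)$ is bounded above on compact sets, uniformly in $j$.

\begin{theorem}[Compactness framework]\label{comp}
Under {\rm(A.1)--(A.3)} there is a subsequence such that $\vp_j\to\vp$ locally uniformly, $\nabla\vp_j\to\nabla\vp$ a.e., and $\theta_j\overset{*}{\rightharpoonup}\theta$ in $L^\infty$. The limit solves \eqref{sys2}. If the $(\theta_j,\vp_j)$ are entropy solutions, so is the limit.
\end{theorem}

\begin{proof}
Extract a subsequence with $\vp_j\to\vp$ locally uniformly and $\theta_j\overset{*}{\rightharpoonup}\theta$. By (A.1), $|\nabla\vp|\le1$, so $A_j(\nabla\vp)\to A(\nabla\vp)$ uniformly. Let $0\le\zeta\in C_c^\infty(\cD)$, and suppose $\mu_j\le C$ near its support. Then
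$$\int\zeta\,{\rm d}(C-\mu_j)=C\int\zeta+\int A_j(\nabla\vp_j)\cdot\nabla\zeta .$$
Hence the $\mu_j$ are locally bounded measures. As in \cite{Murat,FN}, this gives strong convergence. Indeed, by \eqref{A},
\begin{align*}
\nu\int\zeta|\nabla(\vp_j-\vp)|^2\le{}&-\int\zeta(\vp_j-\vp)\,{\rm d}\mu_j-\int(\vp_j-\vp)A_j(\nabla\vp_j)\cdot\nabla\zeta\\
&-\int\zeta A_j(\nabla\vp)\cdot\nabla(\vp_j-\vp)\longrightarrow0 .
\end{align*}
We may therefore pass to the limit in (A.1), (A.2) and (E.1). Let $V$ and $\Phi$ be as in (E.2), and let $\delta>0$. For large $j$ we have $\Phi-\delta\le\vp_j$ on $\partial V$, so $\theta_j=0$ on $V\cap\{\vp<\Phi-2\delta\}$. This gives (E.2) for the limit.
\end{proof}

\begin{remark}\label{poly}
Let $\vp^{(\gamma)}$ solve the uncut transonic equation, in which $q\le1$ and $\rho=(1-q^2)^{1/(\gamma-1)}$. Suppose that $\Delta\vp^{(\gamma)}\le C$ locally, uniformly in $\gamma$. Theorem \ref{comp}, with $A_j(u)=u$ and $\theta_j=1-\rho^{(\gamma_j)}$, shows that a subsequence converges to a solution of \eqref{inc} as $\gamma\to\infty$. For the uncut law the one-sided bound is an assumption. For \eqref{law} we shall prove it.
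\end{remark}

\begin{lemma}\label{ray}
Let $(\rho,\vp)$ be an entropy solution in $\cD$ with $\vp\in C(\overline\cD)$. For every $x\in\cV$ and $R>0$ there is $y\in\partial(\cD\cap B_R(x))$ such that
\begin{equation}\label{rayineq}
\vp(x)-\vp(y)\ge|x-y| .
\end{equation}
\end{lemma}

\begin{proof}
Let $V=\{z\in\cD\cap B_R(x):\dist(z,\partial\cD)>\delta\}$ and $\Phi(z)=\min_{y\in\partial V}(\vp(y)+|z-y|)$. By (E.2), the open set $V\cap\{\vp<\Phi\}$ does not meet $\cV$. Thus $\vp(x)\ge\Phi(x)$ for small $\delta$. Now let $\delta\to0$.
\end{proof}

\section{Approximate Solutions and the One-Sided Estimate}

The body $O$ is a nonempty bounded open set with smooth boundary such that $\Omega=\R^n\setminus\overline O$ is connected. After a dilation, $\overline O\subset B_1$. We first replace $\Omega$ by a periodic domain $\cD=\cD_L$ of large period $L$.

\smallskip
\emph{Case I} (subsonic stream). Here $0<U<1$, $Z=L\Z^n$, and $\cD=\R^n\setminus(\overline O+Z)$.

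\smallskip
\emph{Case II} (supersonic stream). Here $U=1$, $0<\rho_\infty<1$, $Z=\{0\}\times L\Z^{n-1}$, and $\cD=\{-L<x_1<3L\}\setminus(\overline O+Z)$. The planes $x_1=-L$ and $x_1=3L$ are the inlet and the outlet.

\smallskip
In both cases $L\ge L_0(O,U)$. We look for a potential $\vp$ and a liquid fraction $r=1-\theta$, with $\vp-Ux_1$ and $r$ periodic under $Z$, such that
\begin{equation}\label{visc}
\begin{cases}
\ve\dv A(\nabla\vp)=(q-1)_+-(1-r)(1-q)_+&\text{in }\cD,\\
\dv\big(rA(\nabla\vp)\big)=\ve\Delta r&\text{in }\cD,\\
\partial_\bn\vp=\partial_\bn r=0&\text{on }\partial O .
\end{cases}
\end{equation}
In Case II we add the following conditions, where $A^1=A(\nabla\vp)\cdot e_1$:
\begin{equation}\label{bc}
\begin{cases}
\vp=x_1,\quad rA^1-\ve\partial_1r=\rho_\infty A^1&\text{at the inlet},\\
A^1=1,\quad \partial_1r=0&\text{at the outlet}.
\end{cases}
\end{equation}
We write
$$D=\dv A(\nabla\vp)=a(\nabla\vp):\nabla^2\vp .$$
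If $0\le r\le1$, then $|\ve D|\le|q-1|$, and $D>0$ exactly where $q>1$. In this section $A$ and $L$ are fixed.

\begin{proposition}[Existence of approximate solutions]\label{exist}
For small $\ve>0$, problem \eqref{visc}--\eqref{bc} has a solution $\vp,r\in C^2(\overline\cD)$ with $0\le r\le1$ and $q\le C$, where $C$ is independent of $\ve$. In Case {\rm II}, $\partial_1\vp\ge0$ at the inlet.
\end{proposition}

\begin{proof}
1. \emph{A truncated problem.} Fix $K\ge1$ and $\delta\in(0,1)$. Suppose that $\tilde\vp\in C^1(\overline\cD)$ and $\tilde r\in C(\overline\cD;[0,1])$ are given, with the above periodicity. Put
$$F=\min\{(|\nabla\tilde\vp|-1)_+,K\},\qquad G=(1-|\nabla\tilde\vp|)_+ .$$
Solve successively
\begin{gather*}
\ve\dv A(\nabla\vp)=F-(1-\tilde r)G-\lambda,\\
-\ve\Delta r+A(\nabla\vp)\cdot\nabla r+\ve^{-1}Fr+(\ve^{-1}G\tilde r+\delta)(r-1)+r-\tilde r=0 .
\end{gather*}
We use the stated boundary conditions, with the inlet condition for $r$ written as $\ve\partial_1r=(A^1)_+(r-\rho_\infty)$. In Case II we take $\lambda=0$. In Case I, $\lambda$ is the mean of $F-(1-\tilde r)G$, and $\vp-Ux_1$ is normalized to have mean zero.

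The first problem is uniquely solvable by convex minimization. The second is linear and satisfies the maximum principle, with $0$ as a subsolution and $1$ as a supersolution. So it has a unique solution, and $0\le r\le1$. The map $(\tilde\vp,\tilde r)\mapsto(\vp,r)$ has bounded range in $C^{1,\beta}\times C^\beta$, and it is continuous by uniqueness. Schauder's theorem gives a fixed point. At a fixed point,
\begin{equation}\label{fixed}
\ve D=F-(1-r)G-\lambda,\qquad -\ve\Delta r+\dv\big(rA(\nabla\vp)\big)+\ve^{-1}\lambda r=\delta(1-r).
\end{equation}
The bounds do not depend on $\delta$, so we may let $\delta\to0$. By Schauder estimates, $\vp\in C^{2,\beta}(\overline\cD)$.

\smallskip
2. \emph{The multiplier vanishes.} In Case I, integration of \eqref{fixed} over a period cell gives $\lambda\int r=\ve\delta\int(1-r)$, and hence $\lambda\ge0$. In the limit $\delta\to0$ we get $\lambda\ge0$ and $\lambda\int r=0$. Suppose that $r\equiv0$. Then $\ve D\le q-1$.

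Choose a smooth $\chi:\R^n\to[0,1]$ with $\chi=0$ on $B_2$, $\chi=1$ outside $B_{L_0/4}$, and $|x||\nabla\chi|\le(1-U)/2$. Let $\Phi=Ux_1\chi$ on the central cell, extended so that $\Phi-Ux_1$ is periodic. Then $|\nabla\Phi|\le(1+U)/2$. At an interior minimum of $\vp-\Phi$ we would have
$$-C\ve\le\ve D\le-(1-U)/2,$$
which is false for small $\ve$, independently of $K$. At a minimum on $\partial O$ we would have $\nabla\vp=0$, with $D<0$ and $\Phi=0$ nearby. This contradicts Hopf's lemma. Hence $r\not\equiv0$ and $\lambda=0$.

In both cases we now have $\ve D\le|\nabla\vp|$. Thus $\vp$ is a supersolution of a linear elliptic equation without zeroth-order term. In Case II its minimum is therefore attained at the inlet. It follows that $\partial_1\vp\ge0$ and $(A^1)_+=A^1$ there.

\smallskip
3. \emph{Removal of the truncation.} Fix $\ve$ and let $N=\max q$. Suppose that $N\to\infty$ along a sequence of values of $K$. The fluxes $A(N\,\cdot)/N$ satisfy \eqref{A} and converge uniformly to the identity. By the $C^{1,\beta}$ estimate, a subsequence of $\vp/N$ converges in $C^1$ on a period cell to a periodic function $\psi$ with
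$$\max|\nabla\psi|=1,\qquad \ve|\Delta\psi|\le|\nabla\psi| .$$
Moreover, $\psi=0$ at the inlet in Case II, and $\partial_\bn\psi=0$ on the rest of $\partial\cD$. The strong maximum principle and Hopf's lemma make $\psi$ constant, a contradiction. So the truncation is inactive for large $K$. Linear theory gives $r\in C^2(\overline\cD)$.

\smallskip
4. \emph{Uniformity in $\ve$.} Suppose that $N=\max q=q(x_\ve)\to\infty$ along a sequence $\ve\to0$. A subsequence of
$$\frac{\vp(x_\ve+\ve y)-\vp(x_\ve)}{\ve N}$$
converges locally in $C^1$, up to the boundary, to a function $\psi\in C^{2,\beta}_{loc}$. It is defined on $\R^n$ or on a closed half-space containing $0$, and satisfies
$$\Delta\psi=|\nabla\psi|,\qquad |\nabla\psi|\le1=|\nabla\psi(0)| .$$
If the boundary comes from the body or the outlet, then $\partial_\bn\psi=0$ on it, and we extend $\psi$ by even reflection.

Suppose that $0$ is an interior point. Then $\psi$ is smooth near $0$, and at $0$
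$$0\ge\tfrac12\Delta|\nabla\psi|^2=|\nabla^2\psi|^2+\nabla\psi\cdot\nabla|\nabla\psi|=|\nabla^2\psi|^2 .$$
This contradicts $\Delta\psi(0)=1$. Otherwise $0$ lies on the limit of the inlet, where $\psi$ is constant and $\partial_1\psi\ge0$. Then $\partial_1\psi(0)=1$ and $\partial_1^2\psi(0)=\Delta\psi(0)=1$. This contradicts $|\nabla\psi|\le1$.
\end{proof}

The next lemma is the key estimate. It uses only the first equation in \eqref{visc}.

\begin{lemma}[One-sided estimate]\label{key}
Let $c_1=\nu/(8n)$. In the open set $\{D>0\}$,
\begin{equation}\label{ric}
u\cdot\nabla D+c_1D^2\le\ve q\,a:\nabla^2D+C_A\ve^2|\nabla D|^2 ,
\end{equation}
where $C_A$ denotes a constant depending only on $A$ and $n$. For every ball $B_R(x_0)\subset\cD$,
\begin{equation}\label{ole}
D(x_0)\le\Big(\frac{C_0}{R}+\frac{C_A\ve}{R^2}\Big)\sup_{B_R(x_0)}q .
\end{equation}
\end{lemma}

\begin{proof}
In $\{D>0\}$ we have $q=1+\ve D$. This equation does not contain $r$, and it shows that $\vp$ is smooth there. Let $H=\nabla^2\vp$ and $P=q^2/2$. Applying $u\cdot\nabla$ to $D=a:H$ gives
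$$u\cdot\nabla D+\tr(aH^2)=a:\nabla^2P+b\cdot\nabla P,\qquad b_l=(\partial_{u_l}a):H .$$
Here $\nabla P=\ve q\nabla D$ and $\nabla^2P=\ve q\nabla^2D+\ve^2\nabla D\otimes\nabla D$. Since $b=0$ for $q\ge2$,
$$|b\cdot\nabla P|\le\tfrac\nu2|H|^2+C_A\ve^2|\nabla D|^2 .$$
Also $\tr(aH^2)\ge\nu|H|^2$ and $D^2\le4n|H|^2$. This proves \eqref{ric}.

Let $\eta=1-|x-x_0|^2/R^2$. At a positive maximum of $\eta^2D$ in the ball,
$$|\nabla D|\le\frac{4D}{R\eta},\qquad a:\nabla^2D\le\frac{C(n)D}{R^2\eta^2}.$$
Insert these bounds into \eqref{ric} and use $\ve D\le q$. We obtain $c_1\eta^2D\le q\,(4/R+C_A\ve/R^2)$ at that point. Since $4/c_1=C_0$, \eqref{ole} follows.
\end{proof}

\begin{proposition}[Convergence of approximate solutions]\label{box}
There is an entropy solution $(\rho,\vp)$ in $\cD$, with $\vp\in C(\overline\cD)$ and with $\rho$ and $\vp-Ux_1$ periodic, that has the following properties.

{\rm(i)} In Case {\rm I}, $\int_\cD\rho u\cdot\nabla\zeta=0$ for all $\zeta\in C_c^\infty(\R^n)$.

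{\rm(ii)} In Case {\rm II}, $\vp=x_1$ at the inlet, and there is a function $g(x')$ with $0\le g\le\rho_\infty$ such that
$$\int_\cD\rho u\cdot\nabla\zeta=-\int_{\{x_1=-L\}}g\zeta\qquad\text{for all }\zeta\in C_c^\infty(\{x_1<3L\}).$$
If $\vp=x_1$ on $\{x_1=-L+1\}$, then $g=\rho_\infty$.

{\rm(iii)} In Case {\rm II}, $x_1-\vp\le\max\{0,\max_{\partial O}(x_1-\vp)\}$ in $\cD$.

{\rm(iv)} If $V\supset\overline O$ is bounded, open and convex, and $\overline V\setminus\overline O\subset\cD$, then
\begin{equation}\label{min}
\min_{\partial V}\vp\le\min_{\partial O}\vp .
\end{equation}
\end{proposition}

\begin{proof}
1. \emph{Convergence.} Let $(\vp^\ve,r^\ve)$ be given by Proposition \ref{exist}, and put $\theta^\ve=1-r^\ve$. Estimate \eqref{ole} gives (A.3). As in the proof of Theorem \ref{comp}, $D$ is then bounded in $L^1_{loc}$. Therefore
$$(q-1)_++\theta^\ve(1-q)_+=\ve|D|\to0\quad\text{in }L^1_{loc},$$
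which is (A.1). Multiplying the second equation of \eqref{visc} by $r^\ve$ and integrating over a cell gives $\ve\|\nabla r^\ve\|_{L^2}^2\le C\|\nabla r^\ve\|_{L^2}+C$. So $\ve\nabla r^\ve$ is bounded in $L^2$ on a cell. Since $\ve r^\ve\to0$ uniformly, $\ve\nabla r^\ve\rightharpoonup0$ in $L^2$. This gives (A.2).

Theorem \ref{comp} provides a limit $(\theta,\vp)$, and $\vp^\ve\to\vp$ uniformly on $\overline\cD$. The weak form of the equation for $r^\ve$ yields the identities in (i) and (ii), where $g\ge0$ is a weak-$*$ limit of $\rho_\infty A^1$ at the inlet. By (A.3), $q\le1+O(\ve)$ locally. Using this in \eqref{ole}, we obtain (E.1).

\smallskip
2. \emph{Condition {\rm(E.2)}.} By approximation from below, we may assume that $\Phi$ is smooth, that $|\nabla\Phi|\le1-\delta$ for some $\delta>0$, and that $\Phi<\vp$ on $\partial V$. On $\overline V$ we have $D\le C_V$. Fix $k>0$, and suppose that $De^{k(\Phi-\vp^\ve)}$ has a positive maximum inside $V$. At that point $q>1$ and $\nabla D=kD(u-\nabla\Phi)$. Consequently,
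\begin{gather*}
u\cdot\nabla D\ge k\delta D,\\
a:\nabla^2D\le D\big(2k^2|u-\nabla\Phi|^2+kD-k\,a:\nabla^2\Phi\big)\le C_kD .
\end{gather*}
Then \eqref{ric} gives $k\delta\le C_k\ve$, which is false for small $\ve$. Hence $D\le C_Ve^{-k(\Phi-\vp^\ve)}$ in $V$.

Let $\ve\to0$ and then $k\to\infty$. The measure $\mu=\dv A(u)=\dv(\theta u)$ is thus nonpositive in $V\cap\{\vp<\Phi\}$. Test it with $(\Phi-\vp)_+$, which has compact support in $V$. Since $q=1$ where $\theta>0$,
$$0\ge\int_V(\Phi-\vp)_+\,{\rm d}\mu=\int_{V\cap\{\vp<\Phi\}}\theta\,(1-u\cdot\nabla\Phi)\ge\delta\int_{V\cap\{\vp<\Phi\}}\theta .$$

\smallskip
3. \emph{Maximum principles.} The set $V\setminus\overline O$ in (iv) is connected. Since $\ve D\le|\nabla\vp^\ve|$, the strong maximum principle and Hopf's lemma give \eqref{min} for $\vp^\ve$, and hence for $\vp$.

In Case II, $w=x_1-\vp^\ve$ satisfies $\ve|a:\nabla^2w|\le|\nabla w|$. At a maximum of $w$ on the outlet, the tangential gradient vanishes, so $A^1=1$ forces $\nabla w=0$. By Hopf's lemma the maximum is attained at the inlet or on the body. This proves (iii).

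Finally, consider the layer $-L<x_1<-L+1$, in which $\vp\le x_1$. Fix $\delta\in(0,1)$. For small $\ve$ we have $\vp^\ve\le x_1+\delta(x_1+L)$ on the boundary of the layer. The inequality holds inside as well, because at an interior maximum of the difference we would have $q=1+\delta$ and $D\le0$. Thus $\partial_1\vp^\ve\le1+\delta$ at the inlet, and $g\le\rho_\infty$.

If $\vp=x_1$ on $\{x_1=-L+1\}$, we likewise get $\vp^\ve\ge x_1-\delta(x_1+L)$. Indeed, near an interior minimum of the difference we have $q<1$, so $D\le0$ and the strong maximum principle applies. Then $\partial_1\vp^\ve\to1$ at the inlet, and $g=\rho_\infty$.
\end{proof}

A segment of length $l$ meets at most $C(1+l/L)$ copies of the body, and each can be avoided by a detour of bounded length. Since $q\le1$,
\begin{equation}\label{lip}
|\vp(x)-\vp(y)|\le(1+C/L)\,|x-y|+C\qquad\text{for }x,y\in\overline\cD,
\end{equation}
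where $C$ depends only on $O$.

\section{Rigidity of Cavities Issuing from a Point}

To let $L\to\infty$, we must exclude a disturbance much larger than the body. Seen at its own scale, such a disturbance would be produced by a point, and its cavity would be a fan of rays.

\begin{theorem}[Rigidity]\label{rigid}
Let $\psi$ be $1$-Lipschitz in a ball $B$ centered at $0$, with $\psi(0)=0$. Put $\Sigma=\{x\in B:\psi(x)=|x|\}$. Assume that $\psi$ is $A$-harmonic in $B\setminus\Sigma$, and that $\min_{|x|=t}\psi\le0$ for all small $t>0$. Then $\Sigma$ has Lebesgue measure zero.
\end{theorem}

\begin{proof}
1. \emph{Blow-up.} Suppose that $|\Sigma|>0$. Since $\psi$ is $1$-Lipschitz, $\Sigma$ is star-shaped about $0$. Let $K$ be the closure of the cone generated by $\Sigma$; then $|K|>0$. Along a sequence $t\to0$, the functions $\psi(tx)/t$ converge locally uniformly to a $1$-Lipschitz function $\psi_0$ on $\R^n$. This function equals $|x|$ on $K$ and is $A$-harmonic outside $K$. Since $\min_{|x|=1}\psi_0\le0$, we have $K\ne\R^n$.

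\smallskip
2. \emph{The field $u=\nabla\psi_0$ is locally Lipschitz away from $0$.} For $x\in K\setminus\{0\}$ and every $z$, we have $2|x|-|z-2x|\le\psi_0(z)\le|z|$. Therefore
\begin{equation}\label{touch}
\Big|\psi_0(z)-\frac{x\cdot z}{|x|}\Big|\le\frac{C|z-x|^2}{|x|}\qquad\text{if }|z-x|\le|x|/2 .
\end{equation}
In particular $u(x)=x/|x|$ on $K\setminus\{0\}$.

Let $y\notin K$, let $x$ be a nearest point of $K$, and put $\delta=|x-y|$. If $\delta\ge|y|/10$, interior estimates give $|\nabla^2\psi_0(y)|\le C/|y|$. Otherwise consider $v(z)=\psi_0(z)-x\cdot z/|x|$. It solves $a(u):\nabla^2v=0$ in $B_\delta(y)$. By De Giorgi's theorem, the scale-invariant H\"older norm of $a(u)$ on $B_{\delta/2}(y)$ is bounded. Schauder's estimate and \eqref{touch} then give
$$|\nabla^2\psi_0(y)|\le\frac C{|y|},\qquad \Big|u(y)-\frac{x}{|x|}\Big|\le\frac{C\delta}{|y|}.$$
So, away from the origin, $u(y)-y/|y|$ is continuous, vanishes on $K$, and has derivative bounded by $C/|y|$ outside $K$. It is therefore locally Lipschitz.

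\smallskip
3. \emph{The function $P=|u|^2/2$ is a subsolution.} Let $H=\nabla^2\psi_0$ and $D=\dv A(u)=a:H$. For Lipschitz vector fields $u$ and $X$, mollification gives
$$\dv\big((u\cdot\nabla)X-u\dv X\big)=\tr(\nabla u\,\nabla X)-\dv u\,\dv X .$$
Take $X=A(u)$, for which $(u\cdot\nabla)X=a\nabla P$. Then, in $\R^n\setminus\{0\}$,
\begin{equation}\label{boch}
\dv(a\nabla P)=\dv(Du)-D\,\Delta\psi_0+\tr(aH^2).
\end{equation}
Outside $K$ we have $D=0$. Almost everywhere on $K$ we have $H=(I-u\otimes u)/|x|$, and $a$ is the identity on $u^\perp$ because $f(1)=1$. Thus, a.e.\ on $K$,
$$D=\Delta\psi_0=\frac{n-1}{|x|},\qquad \tr(aH^2)=\frac{n-1}{|x|^2}.$$
In particular $Du=(n-1)\mathbf 1_K\,x/|x|^2$. Since $\mathbf 1_K$ is constant along rays,
$$\dv(Du)=(n-1)(n-2)\,\mathbf 1_K/|x|^2$$
in the sense of distributions, with no contribution from $\partial K$. The three terms on the right of \eqref{boch} therefore cancel on $K$, and
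\begin{equation}\label{subsol}
\dv(a\nabla P)=\mathbf 1_{\R^n\setminus K}\,\tr(aH^2)\ge0\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}

\smallskip
4. \emph{Conclusion.} The function $P$ attains its maximum $\frac12$ on $K\setminus\{0\}$. By the strong maximum principle \cite[Theorem 8.19]{GT}, $P$ is constant. Then \eqref{subsol} gives $H=0$ outside $K$.

Let $G$ be a component of $\R^n\setminus K$. On $G$ the field $u$ is a constant vector $e$. By continuity, every $x\in\partial G\setminus\{0\}$ satisfies $x/|x|=e$. So $\partial G$ lies in a closed half-line. The complement of this half-line is connected, and hence is contained in $G$. This gives $|K|=0$, a contradiction.
\end{proof}

\section{Existence and Incompressible Limit for Subsonic Streams}

The continuity equation and the slip condition $\rho u\cdot\bn=0$ on $\partial O$ are expressed together by
\begin{equation}\label{slip}
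\int_\Omega\rho u\cdot\nabla\zeta\,{\rm d}x=0\qquad\text{for all }\zeta\in C_c^\infty(\R^n).
\end{equation}

\smallskip\noindent
$\mathbf{Problem~1}(U,\gamma,s)$: \emph{Given $0<U<1$, find an entropy solution of \eqref{sys} in $\Omega$ that satisfies \eqref{slip} and $u\to Ue_1$ as $|x|\to\infty$.}

\begin{theorem}[Existence for subsonic streams]\label{sub}
For every body $O$, every $U\in(0,1)$ and every $(\gamma,s)\in\Lambda$, $\mathbf{Problem~1}(U,\gamma,s)$ has a solution such that
\begin{equation}\label{subest}
\cV\subset B_C,\qquad \int_\Omega|u-Ue_1|^2\le C,\qquad |u(x)-Ue_1|\le C|x|^{-n/2}.
\end{equation}
The constant $C$ depends only on $O$, $U$ and $s_0$.
\end{theorem}

\begin{proof}
Let $(\rho,\vp)$ be given by Proposition \ref{box} in Case I. All constants below are independent of $L$ and of $(\gamma,s)$.

\smallskip
1. \emph{Reduction to the length of the rays.} By \eqref{lip}, the periodic function $\phi=\vp-Ux_1$ has oscillation at most $CL$. Any pair $x,y$ satisfying \eqref{rayineq} has $(1-U)|x-y|\le\osc\phi$. Hence
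$$\ell:=\max\{|x-y|:\ x\in\overline\cD,\ y\in\partial O,\ \vp(x)-\vp(y)\ge|x-y|\}\le CL .$$
Apply Lemma \ref{ray} with $R$ large. Every $x\in\cV$ satisfies \eqref{rayineq} for some $y\in\partial O+Z$, and then $|x-y|\le\ell$.

Test the mass equation with $\phi$ on a period cell. By \eqref{A},
\begin{equation}\label{energy}
\nu\int|\nabla\phi|^2\le\int\theta u\cdot\nabla\phi-\int A(Ue_1)\cdot\nabla\phi\le C(1+\ell)^n .
\end{equation}
Here the last integral reduces to one over $\partial O$, and is bounded by $C\osc_{\partial O}\phi\le C$.

\smallskip
2. \emph{Rescaling.} We claim that $\ell\le C$. If not, there are $L_j$ and $(\gamma_j,s_j)\to(\gamma,s)$ such that $\ell_j\to\infty$. Then $L_j\to\infty$. Set
$$\psi_j(x)=\frac{\vp_j(\ell_jx)-\min_{\partial O}\vp_j}{\ell_j}.$$
We may assume that $L_j/\ell_j\to\tau\in(0,\infty]$. The rescaled bodies shrink to the points of $Z_\infty=\tau\Z^n$, where $Z_\infty=\{0\}$ if $\tau=\infty$. By \eqref{lip}, a subsequence of $\psi_j$ converges locally uniformly to a $1$-Lipschitz function $\psi$ on $\R^n$. It satisfies $\psi(0)=0$, and $\psi-Ux_1$ is periodic under $Z_\infty$. By \eqref{min}, $\min_{|x|=t}\psi\le0$ for small $t$.

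Condition (E.1) is invariant under this scaling. So Theorem \ref{comp} applies on compact subsets of $\R^n\setminus Z_\infty$, and gives a limit $(\theta,\psi)$. The test functions in Proposition \ref{box}(i) need not vanish on the bodies. Therefore
\begin{equation}\label{blow}
\dv\big((1-\theta)A(\nabla\psi)\big)=0\qquad\text{in all of }\R^n .
\end{equation}

\smallskip
3. \emph{Contradiction.} Let $\Sigma=\{|x|\le1:\psi(x)=|x|\}$. By the definition of $\ell_j$, this set contains a unit vector. By Step 1, $\theta=0$ a.e.\ outside $\Sigma+Z_\infty$. For $z\in Z_\infty\setminus\{0\}$ we have $\psi(-z)=-Uz_1<|z|$, so $0\notin\Sigma+z$. These translates are closed and locally finite, so they all miss a ball centered at $0$. Theorem \ref{rigid} applies in that ball. Since $\Sigma$ is star-shaped, $|\Sigma|=0$.

Now \eqref{blow} says that $\psi$ is $A$-harmonic in $\R^n$. Its first derivatives are bounded entire solutions of a uniformly elliptic equation, so they are constant. As $\Sigma$ contains a unit vector, $|\nabla\psi|=1$. On the other hand, $\nabla\psi=Ue_1$. For $\tau<\infty$ this follows from periodicity. For $\tau=\infty$ it follows from \eqref{energy}, which gives $\nabla\psi-Ue_1\in L^2(\R^n)$. Since $U<1$, we have a contradiction.

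\smallskip
4. \emph{The limit $L\to\infty$.} Normalize $\vp$ by $\min_{\partial O}\vp=0$, and apply Theorem \ref{comp} on an exhaustion of $\Omega$. We obtain an entropy solution in $\Omega$ that satisfies \eqref{slip} and the first two assertions of \eqref{subest}. Outside $B_C$, the components of $u-Ue_1$ solve $\dv(a\nabla v)=0$. The local $L^2$--$L^\infty$ estimate on $B_{|x|/2}(x)$ gives the third assertion.
\end{proof}

\begin{theorem}[Incompressible limit for subsonic streams]\label{sublim}
Let $(\gamma_j,s_j)\in\Lambda$ with $\gamma_j\to\infty$ or $s_j\to0$, and let $(\rho_j,u_j,p_j)$ be the flows of Theorem {\rm\ref{sub}}. Along a subsequence,
\begin{equation}\label{conv}
u_j\to\bar u\ \text{ and }\ p_j-p_{v,j}\to\bar p\quad\text{a.e.\ in }\Omega,\qquad \rho_j\overset{*}{\rightharpoonup}\bar\rho\quad\text{in }L^\infty(\Omega).
\end{equation}
The limit is an entropy solution of \eqref{inc} that satisfies \eqref{slip} and \eqref{subest}.
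\end{theorem}

\begin{proof}
After normalizing the potentials, (A.1)--(A.2) are immediate, and (E.1) gives (A.3). Apply Theorem \ref{comp}. Since $\varrho_j\to1$ uniformly, \eqref{varrho} gives the convergence of the pressure. Both \eqref{slip} and the uniform bounds \eqref{subest} pass to the limit.
\end{proof}

\begin{remark}
If $\dv\bar u=0$, then $|\bar u|<1$ in $\Omega$ by the strong maximum principle. In that case $\bar\rho=1$, and $\bar u$ is the classical potential flow past $O$. So, whenever the classical flow exceeds speed $1$ somewhere, the limit has a cavity of positive measure and $\dv\bar u\ne0$. For a ball this happens for all $U>(n-1)/n$. Such limits lie outside the framework of \cite{CHWX}.
\end{remark}

\section{Existence and Incompressible Limit for Supersonic Streams}

\noindent
$\mathbf{Problem~2}(\rho_\infty,\gamma,s)$: \emph{Given $0<\rho_\infty<1$, find an entropy solution of \eqref{sys} in $\Omega$ that satisfies \eqref{slip} and equals $(\rho,\vp)=(\rho_\infty,x_1)$ when $x_1$ is sufficiently negative.}

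\begin{theorem}[Existence of flows with a detached shock]\label{super}
For every body $O$, every $\rho_\infty\in(0,1)$ and every $(\gamma,s)\in\Lambda$, $\mathbf{Problem~2}(\rho_\infty,\gamma,s)$ has a solution with the following properties.

{\rm(i)} $|\vp-x_1|\le C$ in $\Omega$.

{\rm(ii)} For every $N\ge1$ there is $R_N$ such that $(\rho,\vp)=(\rho_\infty,x_1)$ in $\{x_1<N|x'|\}\setminus B_{R_N}$.

{\rm(iii)} There is a point $x^*$ with $x_1^*<\min_{\overline O}x_1$ such that $(\rho,\vp)=(\rho_\infty,x_1)$ for $x_1<x_1^*$, and $\vp$ is not differentiable at $x^*$.

The constants $C$ and $R_N$ do not depend on $(\gamma,s)\in\Lambda$.
\end{theorem}

Throughout this section $w=x_1-\vp$. The constraint $q\le1$ is equivalent to $|\nabla w|^2\le2\partial_1w$. Since $u\cdot\nabla w=\partial_1w-|\nabla w|^2$, we obtain
\begin{equation}\label{mono}
|u\cdot\nabla w|\le\partial_1w .
\end{equation}
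In particular, $w$ is nondecreasing in $x_1$.

We first show that the stream cannot be disturbed weakly. The situation resembles the dam problem \cite{Alt}, and the proof is a De Giorgi iteration. For $t\in\R$, $b\in\R^{n-1}$, $R>0$ and $N\ge1$, let
$$Q(\sigma)=\{x_1<t+\sigma NR,\ |x'-b|<\sigma R\},\qquad 1\le\sigma\le2 .$$

\begin{lemma}\label{nondeg}
Let $(\rho,\vp)$ solve \eqref{sys} in $Q(2)$. Suppose that $w=0$ and $\rho=g(x')\le\rho_\infty$ for $x_1<t$.

{\rm(a)} We have $w\ge0$, and $\rho=g(x')$ a.e.\ on $\{w=0\}$.

{\rm(b)} There is $\kappa_N=\kappa(n,\nu,\rho_\infty,N)>0$ with the following property. If $\theta=0$ a.e.\ on $\{w>0\}$ and $w\le\kappa_NR$ in $Q(2)$, then $w=0$ in $Q(1)$.
\end{lemma}

\begin{proof}
(a) By monotonicity, $w\ge0$, and $S=\{w=0\}$ meets each line parallel to $e_1$ in $Q(2)$ in a half-line. Let $\eta=(1-w/\delta)_+$. By \eqref{mono} and $\rho\le2$,
$$|\dv(\eta\rho u)|=|\rho u\cdot\nabla\eta|\le-2\partial_1\eta .$$
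Let $\delta\to0$. Since $u=e_1$ a.e.\ on $S$, we get $\pm\partial_1(\rho\mathbf 1_S)\le-2\partial_1\mathbf 1_S$. Thus both functions $(2\pm\rho)\mathbf 1_S$ are nonincreasing in $x_1$. So $\rho$ is constant on almost every one of the half-lines.

(b) By scaling, assume that $t=0$, $b=0$ and $R=1$. Put
$$m(\sigma)=|Q(\sigma)\cap\{w>0\}|,\qquad E(\sigma)=\int_{Q(\sigma)}w^2 .$$
In $\{w>0\}$ we have $\dv(A(e_1)-A(e_1-\nabla w))=0$. Test this equation with $\zeta^2(w-\delta)_+$ and let $\delta\to0$. This gives the Caccioppoli inequality
$$\int\zeta^2|\nabla w|^2\le C\int w^2|\nabla\zeta|^2,\qquad \zeta\in C_c^\infty(Q(2)).$$

By (a), the divergence-free field $\rho u-ge_1$ equals
$$(1-g)\,\mathbf 1_{\{w>0\}}\,e_1+\big(A(u)-A(e_1)\big).$$
It vanishes for $x_1<0$, and the last term is bounded by $2|\nabla w|$. Test it with $(\sigma N-x_1)_+(\sigma-|x'|)_+$. For $\delta>0$ with $1\le\sigma-2\delta$ and $\sigma+\delta\le2$, we find
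$$(1-\rho_\infty)\,\delta\,m(\sigma-\delta)\le C\int_{Q(\sigma)}|\nabla w|\le C\delta^{-1}E(\sigma+\delta)^{1/2}.$$
The Sobolev, H\"older and Caccioppoli inequalities now give
$$E(\sigma-2\delta)\le C\delta^{-2}m(\sigma-\delta)^{2/n}E(\sigma-\delta)\le C\delta^{-2-4/n}E(\sigma+\delta)^{1+1/n}.$$
So $E_k=E(1+2^{-k})$ satisfies $E_{k+1}\le C\,16^kE_k^{1+1/n}$. If $\kappa_N$ is small, then $E_0$ is small, and $E_k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{super}}]
Let $(\rho,\vp)$ be given by Proposition \ref{box} in Case II. Extend it to $x_1\le-L$ by $(\rho,\vp)=(g,x_1)$. By Proposition \ref{box}(ii), the extension solves \eqref{sys} across the inlet. Constants below are independent of $L$ and of $(\gamma,s)$.

\smallskip
1. \emph{Location of the cavity.} On lines parallel to $e_1$ that miss the bodies we have $w\ge0$. By \eqref{lip}, $w\ge-C$ everywhere. By \eqref{lip} and Proposition \ref{box}(iii), $w\le2L+C$. Hence
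$$M:=1+\sup|w|\le3L .$$
Let $x\in\cV$ with $x_1<L$ and $w(x)>0$. Since $\vp$ is bounded on $\cD$, Lemma \ref{ray} gives $y\in\partial\cD$ satisfying \eqref{rayineq}. Equivalently,
\begin{equation}\label{rayw}
|x-y|-(x_1-y_1)\le w(y)-w(x).
\end{equation}
The point $y$ is not on the inlet, since the right-hand side would then be negative. It is not on the outlet either, since the left-hand side would then exceed $4L$. Therefore
\begin{equation}\label{loc}
x\in\cV,\ x_1<L,\ w(x)>0\quad\Longrightarrow\quad \eqref{rayineq}\text{ holds for some }y\in\partial O+Z .
\end{equation}
Consider the region
$$\mathcal G=\{x:\ x_1<L,\ \ |x-z|-x_1>2M\ \text{ for all }z\in Z\}.$$
It misses the bodies and contains $\{x_1<-M\}$. By \eqref{rayw} and \eqref{loc}, $\theta=0$ a.e.\ on $\mathcal G\cap\{w>0\}$.

Let $t\in[-L,-1]$ be the largest number such that $w=0$ for $x_1\le t$, and let $R=M/\kappa_1$. If $t+2R\le-M$, then Lemma \ref{nondeg}(b) applies with $N=1$ for every $b$. It gives $w=0$ for $x_1<t+R$, contrary to the choice of $t$. Hence
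\begin{equation}\label{up}
w=0\qquad\text{for }x_1\le-CM .
\end{equation}

\smallskip
2. \emph{The bound $M\le C$.} Suppose that $M_j\to\infty$ along a sequence $L_j$, $(\gamma_j,s_j)$. Rescale as in Step 2 of the proof of Theorem \ref{sub}, with $M_j$ in place of $\ell_j$. Since $L_j/M_j\ge\frac13$, the bodies shrink to a discrete set $Z_\infty\subset\{x_1=0\}$ containing $0$. The potentials converge to a $1$-Lipschitz function $\psi$ on $\Pi=\{x_1<\frac13\}$. This function is periodic under $Z_\infty$, vanishes on $Z_\infty$, and satisfies $\min_{|x|=t}\psi\le0$ for small $t>0$.

By Proposition \ref{box}(iii) and $w_j\ge-C$, we have $M_j^{-1}\max_{\partial O}w_j\to1$. Thus $w_j(M_jx)/M_j$ converges to $W=1+x_1-\psi$. Using \eqref{up}, we get
$$0\le W\le1=W(0),\qquad W=0\ \text{ for }x_1\le-C .$$
Compact subsets of $\{W>0\}$ stay away from the rescaled inlets and outlets. So Theorem \ref{comp} applies as before, and \eqref{blow} holds in $\{W>0\}$. By \eqref{loc}, the limit $\theta$ vanishes a.e.\ in $\{W>0\}\setminus(\Sigma+Z_\infty)$, where $\Sigma=\{x\in\Pi:\psi(x)=|x|\}$.

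If $x\in\Sigma+z$, then $|x-z|=\psi(x)\le|x|$, so $|x|\ge|z|/2$. Hence the translates with $z\ne0$ miss a neighborhood of $0$. Theorem \ref{rigid} and star-shapedness give $|\Sigma|=0$. Therefore $\psi$ is $A$-harmonic in $\{W>0\}$. By the strong maximum principle, the nonempty set $\{W=1\}$ is open and closed in $\Pi$. This contradicts $W=0$ for $x_1\le-C$.

\smallskip
3. \emph{The limit $L\to\infty$.} By Step 2 and \eqref{up}, $w=0$ for $x_1\le-C_1$. For large $L$, Proposition \ref{box}(ii) then gives $g=\rho_\infty$. By Lemma \ref{nondeg}(a), $\rho=\rho_\infty$ for $x_1<-C_1$.

Fix $N$, and consider $Q(\sigma)$ with $t=-C_1$ and $|b|=4R$. On $Q(2)$ we have
$$|x|-x_1\ge2R\big(\sqrt{N^2+1}-N\big).$$
Suppose that $R$ exceeds a constant depending on $N$, and that $L$ is large depending on $R$ and $N$. Then $Q(2)\subset\mathcal G$ and $M\le\kappa_NR$. Lemma \ref{nondeg} gives $(\rho,\vp)=(\rho_\infty,x_1)$ in $Q(1)$. This set contains all points $(x_1,b)$ with $x_1<N|b|/4-C_1$.

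Let $L\to\infty$ and apply Theorem \ref{comp}. We obtain an entropy solution in $\Omega$ that satisfies \eqref{slip}, \eqref{min} and (i). Since $N$ is arbitrary, it also satisfies (ii).

\smallskip
4. \emph{Detachment.} From now on $(\rho,\vp)$ is this solution in $\Omega$. Let $t_O=\min_{\overline O}x_1$. Let $t_*\le t_O$ be the largest number such that $w=0$ for $x_1\le t_*$. By Lemma \ref{nondeg}(a), $\rho=\rho_\infty$ for $x_1<t_*$.

Suppose that $t_*=t_O$, and take $y\in\partial O$ with $y_1=t_O$. Since $\partial O$ is smooth, the set $\Omega\cap B_\delta(y)\cap\{x_1>t_O\}$ has measure at most $C\delta^{n+1}$. Use $\zeta((x-y)/\delta)$ in \eqref{slip}, where $0\le\zeta\in C_c^\infty(B_1)$ and $\zeta(0)>0$. We get
$$\rho_\infty\,\delta^{n-1}\int\zeta(0,x')\,{\rm d}x'\le C\delta^n,$$
which is false for small $\delta$. So $t_*<t_O$. By (ii), the set $\{w>0\}\cap\{x_1<t_O\}$ is bounded. Its closure therefore contains a point $x^*$ with $x_1^*=t_*$.

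\smallskip
5. \emph{The singularity at $x^*$.} Apply \eqref{min} to $V=\{t_*<x_1<T,\ |x'|<T'\}$, choosing first $T$ and then $T'$ large. By (i) and (ii), $\vp\ge t_*$ on $\partial V$. Hence $\vp\ge t_*=\vp(x^*)$ on $\partial O$. So, for $x$ near $x^*$, no $y\in\partial O$ satisfies \eqref{rayineq}.

If such an $x$ lies in $\cV$, Lemma \ref{ray} gives points $y$ satisfying \eqref{rayw} with $|x-y|$ arbitrarily large. By (i), $y_1\to-\infty$ for these points. Then $w(y)=0$, and \eqref{rayw} gives $w(x)\le0$. Thus $\theta=0$ a.e.\ on $\{w>0\}$ near $x^*$.

Take $Q(\sigma)$ with $(t,b)=x^*$, $N=1$ and $R$ small. Since $w\not\equiv0$ in $Q(1)$, Lemma \ref{nondeg}(b) shows that $\sup_{Q(2)}w>\kappa_1R$ for all small $R$. But $w$ has a local minimum, equal to $0$, at $x^*$. If $w$ were differentiable there, this supremum would be $o(R)$. This proves (iii).
\end{proof}

\begin{theorem}[Incompressible limit for supersonic streams]\label{superlim}
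Let $(\gamma_j,s_j)\in\Lambda$ with $\gamma_j\to\infty$ or $s_j\to0$. A subsequence of the flows constructed in Theorem {\rm\ref{super}} converges, in the sense of \eqref{conv}, to an entropy solution of \eqref{inc}. The limit satisfies \eqref{slip} and assertions {\rm(i)--(iii)} of that theorem.
\end{theorem}

\begin{proof}
Convergence follows from Theorem \ref{comp}, as in Theorem \ref{sublim}. Properties \eqref{slip}, \eqref{min}, (i) and (ii) pass to the limit. Steps 4 and 5 above use only these properties and the fact that the flow is an entropy solution. They therefore give (iii) for the limit.
\end{proof}

\end{document}
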